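\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{The Conner--Floyd problem for highly connected bordism at the prime two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of the Conner--Floyd conjecture for string bordism and for all the higher connective covers of $BO$. If the cover is obtained by killing $r$ homotopy groups, then the annihilator of a toral class of $(\Z/2)^j$ is the ideal of mod $2$ boundaries if and only if $j\geq r$. Thus a string manifold $M$ bounds mod $2$ precisely when $M\times S^7\times S^7\times S^7$ bounds as a free string $(\Z/2)^3$-manifold, and two spheres do not suffice. We also show that a string manifold bounds mod $2$ precisely when it is string bordant to a manifold with an orientation-preserving free involution.
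\end{abstract}

\maketitle

\section{Introduction}

Conner and Floyd \cite{CF} attached two ideals in a bordism ring to the group $G=(\Z/p)^j$. The first is the annihilator of the \emph{toral class}, the bordism class of the free $G$-manifold $(S^1)^j$. The second consists of the classes which contain a manifold on which $G$ acts without stationary points. For complex bordism, and for oriented bordism at odd primes, both ideals are $(p,v_1,\dots,v_{j-1})$. The second was determined by tom Dieck and Floyd \cite{tD,Fl}. The first was the subject of the Conner--Floyd conjecture, proved by Ravenel and Wilson and by Mitchell \cite{RW,Mi}. These ideals increase strictly with $j$, and their union is the ideal of manifolds whose mod $p$ characteristic numbers vanish.

Much less is known at the prime $2$ for the bordism theories of the connective covers of $BO$. In cohomology, the calculation of Lin, Davis, Mahowald, and Adams \cite{LDMA} shows that each factor of $\Z/2$ trades the subalgebra $A(n)$ of the Steenrod algebra for $A(n-1)$. This has been realized on spectra for $ko$ by Davis and Mahowald \cite{DM}, and for $tmf$ by Bailey and Ricka \cite{BR}. Spin bordism can be studied through $ko$, using the splitting of \cite{ABP} and the calculations in \cite{BG}. As far as we know, no such splitting is available for string bordism or the higher covers, and the two ideals have not been determined there.

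In this paper we treat all the covers at once, without calculating any bordism groups. Let
\[
k_0,k_1,k_2,\ldots = 1,2,4,8,9,10,12,16,\ldots
\]
be the degrees of the non-zero homotopy groups of $BO$. Let $B_r=BO\langle k_r\rangle$, and let $M_r$ be its Thom spectrum, so that
\[
M_0=MO,\qquad M_1=MSO,\qquad M_2=MSpin,\qquad M_3=MString.
\]
Let $\m\subset\pi_*M_r$ be the kernel of the mod $2$ Hurewicz homomorphism. We call its elements \emph{mod $2$ boundaries}. For $r\leq 3$ they are the classes whose Stiefel--Whitney numbers vanish.

The antipodal action on $\R^N$ is compatible with a $B_r$-structure just when $2^r$ divides $N$. So by a \emph{toral manifold of rank $j$} we mean a product
\begin{equation}\label{eq:P}
P=\RP^{N_1-1}\times\dots\times\RP^{N_j-1},\qquad N_i \text{ a positive multiple of } 2^r,
\end{equation}
equipped with any $B_r$-structure. The inclusion of $P$ in $BG$, where $G=(\Z/2)^j$, defines a class $[P]\in (M_r)_*(BG)$. For $r=1$ and $N_i=2$ this is the usual toral class.

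\begin{Theorem}\label{t-main}
Let $r\geq1$, and let $P$ be a toral manifold of rank $j$. The annihilator of $[P]$ in $\pi_*M_r$ is contained in $\m$. It is equal to $\m$ if and only if $j\geq r$.
\end{Theorem}

In contrast with complex bordism, then, the annihilators reach the ideal of mod $2$ boundaries at a finite rank. That rank is two for spin bordism and three for string bordism.

The sufficiency in Theorem \ref{t-main} is one case of a result which covers every rank. For $s\leq r$, let $K_s\subset\pi_*M_r$ be the ideal of $B_r$-manifolds which bound a $B_s$-manifold over which the structure map to $B_r$ extends. Then $K_0=\m$ and $K_r=0$.

\begin{Theorem}\label{t-ladder}
If $s+j\geq r$, then $K_s$ annihilates the class of every toral manifold of rank $j$.
\end{Theorem}

The same ideals govern the existence of free involutions.

\begin{Theorem}\label{t-cover}
Let $s<r$. Every class in $K_s$ contains a $B_r$-manifold $N$ with a free involution $\tau$, such that the underlying $B_{s+1}$-structure of $N$ is pulled back from $N/\tau$.
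\end{Theorem}

For $r=1$ this goes back to Rokhlin and Wall \cite{Wa}. For $s=r-1$ it is a counterpart of the Kahn--Priddy theorem \cite{KP}. For example, a string manifold which is zero in the spin bordism of $BString$ is string bordant to a double cover of a string manifold. The case $s=0$ determines the second ideal of Conner and Floyd, provided that the action is not required to respect the structure.

\begin{Corollary}\label{t-cor}
For a closed spin or string manifold $M$, the following are equivalent.
\begin{enumerate}
\item The Stiefel--Whitney numbers of $M$ vanish.
\item $M$ is spin, respectively string, bordant to a manifold with an orientation-preserving free involution.
\item $M$ is spin, respectively string, bordant to a manifold on which some group $(\Z/2)^j$ acts smoothly without stationary points.
\end{enumerate}
\end{Corollary}

We leave two questions open. We do not determine the annihilator of $[P]$ when $j<r$. Nor do we determine the second ideal for actions which preserve the $B_r$-structure, when $r\geq 2$. We show in Proposition \ref{t-pr-smaller} that for $r\geq5$ this ideal is strictly smaller than $\m$ in every rank, so that the two ideals of Conner and Floyd need not agree.

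Our proofs use a construction of Ando, French, and Ganter \cite[\S5]{AFG}. Tensoring a virtual bundle with $1-L$, for a complex line bundle $L$, raises its connectivity, and a zero section relates the Thom spectrum of the result to that of the original bundle.  In this way they obtain maps $MU\to MSU^{\mathbb{C}P^\infty_{-\infty}}$ and $MSU\to MU\langle6\rangle^{\mathbb{C}P^\infty_{-\infty}}$. Carmeli and Luecke have given an $E_\infty$ version \cite{CL}. We use $j$ real line bundles in place of $L$. Each of them kills one more homotopy group of $BO$, which accounts for the rank $r$ in Theorem \ref{t-main}.

\section{Notation}\label{sec:notation}

\subsection{Connective covers}

Ordinary homology and cohomology have coefficients in $\F$. We take $B_r=\Omega^\infty\tau_{\geq k_r}ko$, and note that
\[
\tau_{\geq k_r+1}ko=\tau_{\geq k_{r+1}}ko,\qquad k_r\leq 2^r.
\]
A virtual bundle of rank zero over $X$ is a map $X\to BO$, and a \emph{$B_r$-structure} on it is a lift to $B_r$. A $B_r$-manifold is a manifold with a $B_r$-structure on its stable normal bundle. We use two results of Stong \cite{St}:
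\begin{equation}\label{eq:stong}
w_i=0\in H^i(B_r)\quad\text{for }0<i<2^r,
\end{equation}
and $H^*(BO)\to H^*(B_r)$ is onto for $r\leq3$.

If $E$ is an $M_r$-module in the homotopy category, we write
\[
K_s(E)=\ker\bigl(\pi_*E\to\pi_*(E\wedge M_s)\bigr).
\]
The Thom isomorphism $\pi_*(M_r\wedge M_s)\cong (M_s)_*(B_r)$ shows that $K_s(M_r)$ is the ideal $K_s$ of the introduction. There are unital maps in both directions between $MO$ and $H\F$, so $K_0(E)$ is the kernel of the mod $2$ Hurewicz homomorphism.

\subsection{Thom spectra and Euler classes}

If $\alpha$ is a virtual bundle over $X$, then $X^\alpha$ denotes its Thom spectrum. A $B_r$-structure on $\alpha$ gives a Thom class $X^\alpha\to M_r$. A vector bundle $\xi$ has a zero section $X^\alpha\to X^{\alpha+\xi}$. The map which this induces in any cohomology theory is multiplication by the stable cohomotopy Euler class
\[
e(\xi)\in\pi^0(X^{-\xi}),
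\]
represented by the fibrewise inclusion $S^0\to S^\xi$.

Suppose that there is a fibrewise map of sphere bundles $S(\xi)\to S(\xi')$. Its unreduced suspension is a fibrewise map $f:S^\xi\to S^{\xi'}$ under $S^0$, and so
\begin{equation}\label{eq:divides}
e(\xi')=f\cdot e(\xi),\qquad f\in\pi^0(X^{\xi-\xi'}).
\end{equation}

\subsection{Representations}

Let $G=(\Z/2)^j$, and let $\sigma_1,\dots,\sigma_j$ be the sign representations of its factors. Every character $\chi$ of $G$ is a product of distinct $\sigma_i$, and we write $|\chi|$ for the number of factors. We set $\rb=\bigoplus_{\chi\neq1}\chi$. We use the same symbol for a representation and for the associated bundle over $BG$, or over any space mapping to $BG$.

\section{Raising connectivity}\label{sec:raise}

Let $\sigma$ be the tautological line bundle over $\RP^\infty$.

\begin{Lemma}\label{t-le-raise}
A $B_s$-structure on a virtual bundle $v$ over $X$ determines a $B_{s+1}$-structure on $v\otimes(1-\sigma)$ over $X\times\RP^\infty$. Its restriction to $X\times *$ is the trivial structure.
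\end{Lemma}

\begin{proof}
We are given maps $\Sigma^\infty X_+\to\tau_{\geq k_s}ko$ and $1-\sigma:\Sigma^\infty\RP^\infty\to\tau_{\geq1}ko$. The spectrum $\tau_{\geq k_s}ko\wedge\tau_{\geq1}ko$ is $(k_s+1)$-connective, so its product map to $ko$ lifts to $\tau_{\geq k_{s+1}}ko$. The result is a pointed map $X_+\wedge\RP^\infty\to B_{s+1}$.
\end{proof}

\begin{Corollary}\label{t-co-raise}
If $v$ has a $B_s$-structure and $s+j\geq r$, then
\[
v\otimes(1-\sigma_1)\otimes\dots\otimes(1-\sigma_j)
\]
has a $B_r$-structure over $X\times BG$. \qed
\end{Corollary}

\begin{Example}\label{ex-proj}
Since $(1-\sigma)^2=2(1-\sigma)$, the bundle $2^r(1-\sigma)=(1-\sigma)^{r+1}$ has a $B_r$-structure. Conversely, by \eqref{eq:stong}, if $N(1-\sigma)$ has a $B_r$-structure over $\RP^\infty$ then $2^r$ divides $N$. The stable normal bundle of the manifold \eqref{eq:P} is the restriction of
\[
\alpha=\sum_i N_i(1-\sigma_i),
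\]
so toral manifolds do have $B_r$-structures.
\end{Example}

\begin{Lemma}\label{t-le-extend}
Every $B_r$-structure on $P$ extends to a $B_r$-structure on $\alpha$ over $BG$.
\end{Lemma}

\begin{proof}
The fibre of $B_r\to BO$ has homotopy only in degrees at most $k_r-2$. The obstructions therefore lie in cohomology groups of the pair $(BG,P)$ in degrees at most $k_r-1$. All the cells of this pair have dimension at least $\min N_i\geq2^r\geq k_r$.
\end{proof}

\section{Classes killed by an Euler class}\label{sec:euler}

\begin{Proposition}\label{t-pr-euler}
Suppose that $s+j\geq r$. Let $E$ be an $M_r$-module, and let $x\in K_s(E)$. Then for some $q\geq1$ we have
\[
x\cdot e(q\rb)=0\in E^*(BG^{-q\rb}).
\]
\end{Proposition}

\begin{proof}
The spectrum $M_s$ is the homotopy colimit of the Thom spectra $X^v$, where $X$ runs over the finite connected pointed subcomplexes of $B_s$ and $v$ is the restriction of the universal bundle. So we can choose $X$ such that the inclusion $\iota:S^0\to X^v$ of the fibre at the base point satisfies
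\begin{equation}\label{eq:dies}
x\wedge\iota=0\in\pi_*(E\wedge X^v).
\end{equation}
Write $v=V-\R^n$, with $V$ a vector bundle of rank $n\geq 1$. Choose a bundle $V'$ of rank $n'$ such that $V\oplus V'$ is trivial, and set $q=n+n'$.

By Corollary \ref{t-co-raise}, the virtual bundle
\[
w=v\otimes\prod_{i}(1-\sigma_i)=v+\sum_{\chi\neq1}(-1)^{|\chi|}(V-\R^n)\otimes\chi
\]
over $X\times BG$ has a Thom class in $M_r$. We have $w=v-q\rb+\xi$, where $\xi$ is the vector bundle
\[
\xi=\bigoplus_{\substack{\chi\neq1\\ |\chi|\text{ even}}}(V\oplus\R^{n'})\otimes\chi\ \oplus\bigoplus_{|\chi|\text{ odd}}(V'\oplus\R^{n})\otimes\chi .
\]
Composing the zero section of $\xi$ with the Thom class gives a map
\[
\theta:X^v\wedge BG^{-q\rb}=(X\times BG)^{v-q\rb}\longrightarrow(X\times BG)^{w}\longrightarrow M_r.
\]

Over the base point of $X$, the bundle $\xi$ is isomorphic to $q\rb$ and $w$ is trivial. Hence
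\[
\theta\circ(\iota\wedge1)=\varepsilon\cdot e(q\rb),
\]
where $\varepsilon\in M_r^0(BG)$ is a Thom class of the trivial bundle of rank zero. The restriction of $\varepsilon$ to a point is a unit. By induction over skeleta and the Milnor sequence, multiplication by $\varepsilon$ is an automorphism of $E^*(BG^{-q\rb})$.

Let $m$ be the degree of $x$. The class $x\cdot\varepsilon\cdot e(q\rb)$ is the composite
\[
S^m\wedge BG^{-q\rb}\xrightarrow{x\wedge\iota\wedge1}E\wedge X^v\wedge BG^{-q\rb}\xrightarrow{1\wedge\theta}E\wedge M_r\longrightarrow E,
\]
which is null by \eqref{eq:dies}. Cancelling $\varepsilon$ finishes the proof.
\end{proof}

\begin{Remark}
The colimit of the groups $E^*(BG^{-q\rb})$ under multiplication by $e(\rb)$ is the homotopy of the Tate spectrum of $E$ for the family of proper subgroups of $G$. The Proposition says that $K_s(E)$ maps to zero there. In particular, if $j\geq r$ and $E$ is an $M_r$-algebra, then $2=0$ in this Tate spectrum. For $ko$ in rank two and $tmf$ in rank three, compare the splittings of \cite{DM,BR}.
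\end{Remark}

\section{The annihilator of a toral class}\label{sec:ann}

\subsection{Euler classes on products of projective spaces}

To pass from Proposition \ref{t-pr-euler} to a relation in bordism, we embed $P$ in a larger product
\[
P'=\RP^{L_1-1}\times\dots\times\RP^{L_j-1},\qquad L_i> N_i .
\]
The last $L_i-N_i$ homogeneous coordinates of each factor give a section over $P'$ of
\[
W=\bigoplus_i(L_i-N_i)\sigma_i,
\]
which is transverse to zero and has zero set $P$.

\begin{Lemma}\label{t-le-divide}
Given $q$, the $L_i$ can be chosen so that there is a fibrewise map $S(q\rb)\to S(W)$ over $P'$.
\end{Lemma}

\begin{proof}
For $i=j,j-1,\dots,1$ in turn, set
\[
D_i=q+\sum_{l>i}L_l,\qquad L_i=N_i+2^{j-i}D_i .
\]
Let $\chi\neq1$ be a character, and let $i$ be the least index for which $\sigma_i$ occurs in $\chi$. A point of the sphere bundle $S(q\chi)$ over $P'$ determines an embedding in $\R^q$ of the corresponding fibre of $\chi$. So over the total space of $S(q\chi)$, the line bundle $\chi$ is pulled back from $\RP^{q-1}$.

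Now $\sigma_i$ is the tensor product of $\chi$ with certain $\sigma_l$ having $l>i$. Over $S(q\chi)$ it is therefore pulled back from
\[
\RP^{q-1}\times\prod_{l>i}\RP^{L_l-1},
\]
a manifold of dimension less than $D_i$. It follows that $D_i\sigma_i$ has a nowhere-zero section over $S(q\chi)$. This is a fibrewise map $S(q\chi)\to S(D_i\sigma_i)$.

Exactly $2^{j-i}$ characters have least index $i$. The fibrewise join of these maps, over all $\chi\neq1$, is thus a map $S(q\rb)\to S(W)$.
\end{proof}

The case $E=M_r$ of the next result is Theorem \ref{t-ladder}. Taking $E=M_r\wedge Y_+$ gives the same statement for singular manifolds in a space $Y$.

\begin{Theorem}\label{t-module}
Suppose that $s+j\geq r$. Let $E$ be an $M_r$-module, let $x\in K_s(E)$, and let $P$ be a toral manifold of rank $j$. Then $x\cdot[P]=0$ in $E_*(BG)$.
\end{Theorem}

\begin{proof}
Take $q$ from Proposition \ref{t-pr-euler} and $P'$ from Lemma \ref{t-le-divide}. By \eqref{eq:divides},
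\begin{equation}\label{eq:killed}
x\cdot e(W)=0\in E^*\bigl((P')^{-W}\bigr).
\end{equation}

Let $d=\dim P$. Under Atiyah duality, the class of $P\to P'$ in $(M_r)_d(P')$ corresponds to the composite
\[
(P')^{-TP'}\xrightarrow{\ c\ }P^{W-TP'}=P^{-TP}\xrightarrow{\ t\ }\Sigma^{-d}M_r .
\]
Here $c$ is the Pontrjagin--Thom collapse, and $t$ is the Thom class of the $B_r$-structure of $P$. Over $P'$ we have $W-TP'=\alpha-d$. So by Lemma \ref{t-le-extend}, $t$ extends to a map
\[
t':(P')^{W-TP'}\longrightarrow\Sigma^{-d}M_r .
\]
Because $P$ is the transverse zero set of a section of $W$, the composite of $c$ with the inclusion $P^{W-TP'}\to(P')^{W-TP'}$ is homotopic to the zero section. The homotopy is obtained by scaling the section.

The class of $P$ is therefore dual to $e(W)\cdot t'$, and $x\cdot[P]$ is dual to $x\cdot e(W)\cdot t'$. This vanishes by \eqref{eq:killed}. Hence $x\cdot[P]=0$ in $E_*(P')$, and so also in $E_*(BG)$.
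\end{proof}

\subsection{The rank cannot be lowered}

Write $H^*(BG)=\F[t_1,\dots,t_j]$, and let $Q_i$ be the Milnor primitive of degree $2^{i+1}-1$. It is a derivation, and $Q_it_a=t_a^{2^{i+1}}$.

\begin{Proposition}\label{t-pr-sharp}
If $P$ is a toral manifold of rank $j<r$, then $2[P]\neq0$.
\end{Proposition}

\begin{proof}
Let $d=\dim P$, and suppose that $2[P]=0$. Then $[P]$ extends over the Moore spectrum to a map
\[
g:S^d\cup_2e^{d+1}\longrightarrow M_r\wedge BG_+ .
\]
Let $u\in H^0(M_r)$ be the Thom class. For $c\in H^{d+1}(BG)$, let $\ell(c)\in\F$ be the value of $g^*(u\otimes c)$ on the top cell.

The class $Q_iu$ is the product of $u$ with a polynomial of degree $2^{i+1}-1$ in the Stiefel--Whitney classes. By \eqref{eq:stong} it vanishes for $i<r$, and so $Q_i(u\otimes c)=u\otimes Q_ic$ for these $i$. In the cohomology of the Moore spectrum, $Q_0$ is non-zero and the other $Q_i$ vanish. Consequently, for classes $c$ of the appropriate degrees,
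\begin{equation}\label{eq:ell}
\ell(Q_0c)=\langle c,[P]\rangle,\qquad \ell(Q_ic)=0\quad(1\leq i<r).
\end{equation}

Define the Dickson invariants $\delta_i$ by
\[
\prod_{\lambda\in H^1(BG)}(T+\lambda)=\sum_{i=0}^j\delta_iT^{2^i}.
\]
Setting $T=t_a$ and squaring, we find that the derivation $\sum_i\delta_i^2Q_i$ kills each $t_a$, so it is zero. Derivations of $H^*(BG)$ commute with multiplication by squares. Hence for every $c$,
\[
\sum_{i=0}^jQ_i(\delta_i^2c)=0 .
\]
Since $j<r$, we may apply $\ell$ and use \eqref{eq:ell}. This gives $\langle\delta_0^2c,[P]\rangle=0$ for every $c$ of complementary degree. By Poincar\'e duality, $\delta_0^2$ vanishes in
\[
H^*(P)=\F[t_1,\dots,t_j]/(t_1^{N_1},\dots,t_j^{N_j}).
\]

But $\delta_0$ is the Moore determinant $\det(t_a^{2^{b-1}})_{1\leq a,b\leq j}$, so $\delta_0^2$ contains the monomial $t_1^2t_2^4\cdots t_j^{2^j}$. All its exponents are at most $2^{r-1}$, and so less than each $N_a$. This is a contradiction.
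\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $h$ denote the mod $2$ Hurewicz homomorphism, let $d=\dim P$, and let $x\in\pi_mM_r$. The component of $h(x\cdot[P])$ in $H_m(M_r)\otimes H_d(BG)$ is the tensor product of $h(x)$ with the image of the fundamental class of $P$. That image is non-zero. So if $x$ annihilates $[P]$, then $x\in\m$.

If $j\geq r$, then $\m=K_0$ annihilates $[P]$ by Theorem \ref{t-module}. If $j<r$, then the element $2$ of $\m$ does not, by Proposition \ref{t-pr-sharp}.
\end{proof}

\section{Actions without stationary points}\label{sec:actions}

\subsection{Free involutions}

For a single line bundle, the construction of \S\ref{sec:euler} can be carried out on manifolds, because the group acts freely away from the zero section.

\begin{proof}[Proof of Theorem \ref{t-cover}]
Let $M$ be a closed $m$-dimensional $B_r$-manifold whose class lies in $K_s$. Apply the Pontrjagin--Thom theorem to $M_r\wedge M_s$. It gives a compact manifold $Y$ with boundary $M$, and a decomposition
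\[
\nu_Y=\zeta+v
\]
of its stable normal bundle, in which $\zeta$ has a $B_r$-structure and $v$ has a $B_s$-structure. Over $M$, the bundle $v$ and its structure are trivial, and $\zeta$ carries the given structure of $M$. Write $v=V-\R^n$, where $V$ has rank $n\geq1$ and is trivialized over $M$. Let $D(V)$, $S(V)$, and $\Pi=S(V)/\pm1$ be the disk, sphere, and projective bundles, and let $\sigma$ be the tautological line bundle over $\Pi$.

A section of $n\sigma$ over $\Pi$ is the same as an odd map $S(V)\to\R^n$. Over $M$ the trivialization of $V$ provides such a map, which has no zeroes. By transversality on $\Pi$, it extends to a smooth odd map $f:S(V)\to\R^n$ having $0$ as a regular value. Then $N=f^{-1}(0)$ is a closed $m$-manifold, and $\tau=-1$ is a free involution of $N$.

Extend $f$ to a smooth map $F:D(V)\to\R^n$, not necessarily odd, which agrees with the trivialization over $M$ and has $0$ as a regular value. The manifold $F^{-1}(0)$ is a bordism from $M$ to $N$. Its stable normal bundle is the pull-back of
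\[
\nu_Y-V+\R^n=\zeta .
\]
This makes $N$ a $B_r$-manifold, $B_r$-bordant to $M$.

Finally, $T\Pi\oplus\R\cong TY\oplus(V\otimes\sigma)$, so the stable normal bundle of $N/\tau$ is
\[
\nu_Y-V\otimes\sigma+n\sigma=\zeta+v\otimes(1-\sigma).
\]
By Lemma \ref{t-le-raise} this has a $B_{s+1}$-structure. Over $N$ the bundle $\sigma$ is trivialized, and the structure on the second summand becomes the trivial one. The structure on $N/\tau$ therefore pulls back to the one which $N$ receives from $\zeta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{t-cor}]
For $r\leq3$, condition (1) says that the class of $M$ lies in $\m=K_0$. So (1) implies (2), by Theorem \ref{t-cover} with $s=0$. Clearly (2) implies (3). A closed manifold on which $(\Z/2)^j$ acts smoothly without stationary points is an unoriented boundary \cite[\S30]{CF}, so (3) implies (1).
\end{proof}

\subsection{Actions which preserve the structure}

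We say that an action of $G$ on a $B_r$-manifold $N$ \emph{preserves the structure} if the $B_r$-structure extends over the Borel construction $EG\times_GN$, as a structure on the negative of the vertical tangent bundle. Corollary \ref{t-cor} does not carry over to such actions when $r$ is large.

\begin{Proposition}\label{t-pr-smaller}
Let $r\geq5$. There is a class in $\m$, of dimension $2^{r-1}$, which contains no manifold with a structure-preserving action of any group $(\Z/2)^j$ without stationary points.
\end{Proposition}

\begin{proof}
Let $m=2^{r-1}$. Then $8$ divides $m$, and $k_r\leq m$. Write the quotient of the Bernoulli number of index $m/2$ by $m$ in lowest terms as $a/b$. Then $b$ is even and $a$ is odd, and $b$ is the order of the image of $J$ in degree $m-1$ \cite{Ad,Qu}. By \cite{MK} there is a closed almost parallelizable $m$-manifold $M$ with $\widehat{A}(M)=\pm a$, whose stable normal bundle is pulled back from $b$ times a generator of $\pi_mBO$, along a map $M\to S^m$ of degree one.

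Since $\pi_mB_r=\pi_mBO$, this makes $M$ a $B_r$-manifold. Since $b$ is even, its mod $2$ characteristic numbers vanish, so $[M]\in\m$. The $\widehat{A}$-genus of $M$ is odd.

Now let $G=(\Z/2)^j$ act on a closed $m$-dimensional $B_r$-manifold $N$, preserving the structure and without stationary points. We show that $\widehat{A}(N)$ is even. An orbit of components with more than one member has an even number of members, all with the same $\widehat{A}$-genus. So we may suppose that $N$ is connected.

Suppose that an element $g\neq1$ fixes a point of $N$, and let $c$ be the codimension of its fixed set at that point. Restricting to the resulting copy of $B\langle g\rangle$, we see that $c(1-\sigma)$ has a $B_r$-structure. By Example \ref{ex-proj}, $2^r$ divides $c$. As $c\leq m<2^r$, we have $c=0$, and $g$ acts trivially.

There are no stationary points, so some $g$ acts non-trivially, and hence freely. The quotient $N/\langle g\rangle$ is a $B_r$-manifold, and in particular a spin manifold. Therefore $\widehat{A}(N)=2\widehat{A}(N/\langle g\rangle)$ is even, and $N$ is not bordant to $M$.
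\end{proof}

\begin{thebibliography}{LDMA80}

\bibitem[ABP67]{ABP}
D.~W. Anderson, E.~H. Brown, Jr., and F.~P. Peterson.
The structure of the Spin cobordism ring.
{\em Ann. of Math.}, 86:271--298, 1967.

\bibitem[Ada66]{Ad}
J.~F. Adams.
On the groups $J(X)$. IV.
{\em Topology}, 5:21--71, 1966.

\bibitem[AFG08]{AFG}
M.~Ando, C.~P. French, and N.~Ganter.
The Jacobi orientation and the two-variable elliptic genus.
{\em Algebr. Geom. Topol.}, 8:493--539, 2008.

\bibitem[BG10]{BG}
R.~R. Bruner and J.~P.~C. Greenlees.
{\em Connective real $K$-theory of finite groups}.
Amer. Math. Soc., 2010.

\bibitem[BR19]{BR}
S.~M. Bailey and N.~Ricka.
On the Tate spectrum of tmf at the prime 2.
{\em Math. Z.}, 291, 2019.

\bibitem[CF64]{CF}
P.~E. Conner and E.~E. Floyd.
{\em Differentiable periodic maps}.
Springer, 1964.

\bibitem[CL25]{CL}
S.~Carmeli and K.~Luecke.
Tate-valued characteristic classes.
Preprint, 2025.

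\bibitem[DM84]{DM}
D.~M. Davis and M.~Mahowald.
The spectrum $(P\wedge bo)_{-\infty}$.
{\em Math. Proc. Cambridge Philos. Soc.}, 96:85--93, 1984.

\bibitem[Flo71]{Fl}
E.~E. Floyd.
Actions of $(Z_p)^k$ without stationary points.
{\em Topology}, 10:327--336, 1971.

\bibitem[KP72]{KP}
D.~S. Kahn and S.~B. Priddy.
Applications of the transfer to stable homotopy theory.
{\em Bull. Amer. Math. Soc.}, 78:981--987, 1972.

\bibitem[LDMA80]{LDMA}
W.~H. Lin, D.~M. Davis, M.~E. Mahowald, and J.~F. Adams.
Calculation of Lin's Ext groups.
{\em Math. Proc. Cambridge Philos. Soc.}, 87:459--469, 1980.

\bibitem[Mit84]{Mi}
S.~A. Mitchell.
A proof of the Conner--Floyd conjecture.
{\em Amer. J. Math.}, 106:889--891, 1984.

\bibitem[MK60]{MK}
J.~W. Milnor and M.~A. Kervaire.
Bernoulli numbers, homotopy groups, and a theorem of Rohlin.
In {\em Proc. Internat. Congress Math. 1958}, pages 454--458. Cambridge Univ. Press, 1960.

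\bibitem[Qui71]{Qu}
D.~Quillen.
The Adams conjecture.
{\em Topology}, 10:67--80, 1971.

\bibitem[RW80]{RW}
D.~C. Ravenel and W.~S. Wilson.
The Morava $K$-theories of Eilenberg--Mac Lane spaces and the Conner--Floyd conjecture.
{\em Amer. J. Math.}, 102:691--748, 1980.

\bibitem[Sto63]{St}
R.~E. Stong.
Determination of $H^*(BO(k,\dots,\infty),Z_2)$ and $H^*(BU(k,\dots,\infty),Z_2)$.
{\em Trans. Amer. Math. Soc.}, 107:526--544, 1963.

\bibitem[tD70]{tD}
T.~tom Dieck.
Actions of finite abelian $p$-groups without stationary points.
{\em Topology}, 9:359--366, 1970.

\bibitem[Wal60]{Wa}
C.~T.~C. Wall.
Determination of the cobordism ring.
{\em Ann. of Math.}, 72:292--311, 1960.

\end{thebibliography}

\end{document}
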